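\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\Ter}{\operatorname{Ter}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\Rado}{\mathsf{Rado}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\Tree}{\mathsf{Tree}}

\title[Obstructions to graded composition series]{The obstructions to finite and transfinite graded composition series of Leavitt path algebras}
\author{Claude}
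\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a directed graph of any cardinality and let $K$ be a field. A theorem of Va\v s decides whether the Leavitt path algebra $L_K(E)$ has a finite graded composition series by means of a recursion on quotient graphs. We replace the recursion by a finite list of configurations forbidden in $E$ itself, and we solve the same problem for ascending series of arbitrary ordinal length.

The algebra $L_K(E)$ has an ascending graded composition series if and only if $E$ contains none of six countable configurations: the binary tree, a lexicographic square, a half-grid, Rado's poset, a descending chain of cycles, and a certain descending chain of infinite emitters. For finite series, there are eight forbidden configurations. No member of either list can be omitted. The composition factors are unique up to graded isomorphism and are indexed by an explicit set read from $E$, which gives a formula for the length. For every graph, we also identify the largest graded ideal which has an ascending series.

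We derive criteria for non-graded series and for AF algebras. We also show that descending series satisfy neither the Jordan--H\"older theorem nor any criterion of this form.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a directed graph and $K$ a field. A graded composition series of the Leavitt path algebra $L_K(E)$ is a finite chain of graded ideals from $\{0\}$ to $L_K(E)$ with graded simple factors. In \cite{Vas}, Va\v s represents these factors by porcupine-quotient graphs and shows that each has one of four ``colors'', according to whether its terminal vertices are sinks or lie on cycles without exits, on extreme cycles, or on terminal paths. Her characterization of the graphs for which a series exists, \cite[Theorem 6.5]{Vas}, is recursive. One deletes the saturated closure of the terminal vertices from $E$ and repeats the operation on what is left. A series exists precisely when the empty graph is reached in finitely many steps and each step involves only finitely many clusters of terminal vertices and finitely many breaking vertices. These series are the basis of the inductive classification in \cite{Vas_GCC}.

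This criterion refers to a sequence of graphs derived from $E$, and it treats only series of finite length. Both graphs below fail it, but for different reasons.
\[\xymatrix{\\ \ar@{.}[r]&\bullet\ar@(ur,ul)\ar[r]&\bullet\ar@(ur,ul)\ar[r]&\bullet\ar@(ur,ul)}\hskip2.5cm
\xymatrix{\\ \bullet\ar@(ur,ul)\ar[r]&\bullet\ar@(ur,ul)\ar[r]&\bullet\ar@(ur,ul)\ar@{.}[r]&}\]
The algebra of the first is the union of an increasing sequence of graded ideals with graded simple factors, while the algebra of the second has no minimal nonzero graded ideal. We consider ascending series of every ordinal length and determine all the configurations in $E$ which prevent their existence.

In section \ref{sec_points}, we attach to $E$ a set $X(E)$ of \emph{points}. It consists of the singular vertices $v$ which emit only finitely many edges leading back to $v$, the strongly connected components which contain a cycle, and the ends of $E$. By Theorem \ref{thm_JH}, every ascending series has exactly one factor for each point, and the point determines the factor up to graded isomorphism.

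In section \ref{sec_ends}, we show that $E$ has infinitely many ends exactly when its connectivity relation contains one of six posets. This leads to Theorem \ref{thm_finite}, which characterizes the existence of a finite series by eight forbidden configurations, shows that the length is $|X(E)|$, and lists all the series. If $E$ has $n$ vertices, the length is at most $2n-1$ and this bound is attained (Corollary \ref{cor_bound}).

Our main result, Theorem \ref{thm_main}, states that $L_K(E)$ has an ascending graded composition series if and only if $E$ contains none of the following.
\begin{center}
\begin{tabular}{ll}
(1) The infinite binary tree. & (4) Rado's poset.\\
(2) The lexicographic square. & (5) A descending chain of cycles.\\
(3) The half-grid. & (6) A descending chain of infinite emitters, each\\
& \phantom{(6) }emitting infinitely many edges towards the chain.
\end{tabular}
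\end{center}
Definition \ref{def_obstruction} gives the precise meaning of these terms. Types (3), (5), and (6) occur in \cite[Section 5.1]{Vas} as examples of graphs without terminal paths. Our result shows that exactly three more types are needed to account for all failures, for graphs of any cardinality. Theorem \ref{thm_largest} is a version with no hypothesis on $E$. It describes the largest graded ideal which has an ascending series, and the graph at which the recursion of Va\v s stops when it is continued transfinitely. In section \ref{sec_sharp}, we show that both lists are irredundant and that descending series admit no such list, and we give applications to non-graded series and to Bratteli diagrams.

The closest earlier results, besides \cite{Vas}, are the following. Two-sided chain conditions are characterized in \cite{ABCR}, and Leavitt path algebras with finitely many prime ideals are described in \cite{EKR}. A Jordan--H\"older theorem for finite series of monoids with a group action is proved in \cite{SV} and applied to finite graphs in \cite{HSV}. Transfinite chains are studied in \cite{ARS, Ranga_fp, RS}, with factors built from matrix algebras over $K$ or $K[t,t^{-1}]$. We place no restriction on the factors.

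Several of our tools are standard. Section \ref{sec_points} encodes an ideal by the prime ideals which do not contain it (see \cite{HM} for a recent instance) and relies on Rangaswamy's description of prime ideals \cite{Ranga_prime}. The selection arguments of section \ref{sec_ends} are of a kind familiar from the study of ideals of posets \cite{DPR, PZ}. In particular, the extraction of Rado's poset adapts the classical argument going back to \cite{Rado}. The binary tree is the usual obstruction to scatteredness for trees (see \cite{LPS}), and finite lists of unavoidable subspaces appear in general topology in \cite{GS, deBrecht}.

\section{Prerequisites}\label{sec_prereq}

We follow the terminology of \cite{AAS} and \cite{Vas}. Throughout, $K$ is a field, $E$ is a graph with arbitrary sets $E^0$ of vertices and $E^1$ of edges, and $L_K(E)$ has its natural $\mathbb Z$-grading. We let $\omega=\{0,1,\ldots\}$, and ``almost all'' means all but finitely many.

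\subsection{Graphs}
The source and range maps are $\so$ and $\ra$, and $\alpha^0$ is the set of vertices on a finite or infinite path $\alpha$. A vertex is \emph{singular} if it is a sink or an infinite emitter, and \emph{regular} otherwise. An edge is emitted \emph{into} a set if its range is in that set.

We write $u\geq v$, and say that $v$ is \emph{below} $u$, if there is a path, possibly of length zero, from $u$ to $v$. We write $u>v$ if $u\geq v$ and $v\ngeq u$. For $V\subseteq E^0$, the \emph{tree} $T(V)$ is the set of vertices below some vertex of $V$, and the \emph{root} $R(V)$ is the set of vertices above some vertex of $V$. The sets $T(v)\cap R(v)$ are the \emph{components} of $E$. A component is \emph{cyclic} if it contains the vertices of a cycle.

A set $H\subseteq E^0$ is \emph{hereditary} if $T(H)=H$, and \emph{saturated} if it contains each regular vertex which emits all its edges into $H$. A set $M$ is \emph{downward directed} if any two of its vertices are above a common vertex of $M$.

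For $W\subseteq E^0$, let $E|W$ be the graph with vertex set $W$ and with all the edges of $E$ between vertices of $W$. We say that $W$ is \emph{convex} if every path which starts and ends in $W$ is a path of $E|W$. Trees, roots, and their intersections are convex.

\subsection{Graded ideals}\label{subsec_ideals}
For a hereditary and saturated set $H$, let $B_H$ be the set of infinite emitters which emit a finite and nonzero number of edges into $E^0-H$. For $S\subseteq B_H$, let $I(H,S)$ be the ideal generated by $H$ and the elements $v-\sum ee^*$ for $v\in S$, where the sum is over the edges which $v$ emits into $E^0-H$. We use the following three facts.

\begin{enumerate}[\upshape(F1)]
\item Each graded ideal is $I(H,S)$ for a unique such pair $(H,S)$, and $I(H,S)\cap E^0=H$. Also, $I(H,S)\subseteq I(H',S')$ if and only if $H\subseteq H'$ and $S\subseteq H'\cup S'$ (\cite[Theorem 5.7]{Tomforde}, \cite[Theorem 2.5.8]{AAS}).

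\item The quotient $L_K(E)/I(H,S)$ is graded isomorphic to $L_K(E/(H,S))$. The graph $E/(H,S)$ is obtained from $E|(E^0-H)$ by adding, for each $v\in B_H-S$, a sink $v'$ and an edge from $\so(e)$ to $v'$ for each edge $e$ with range $v$ (\cite[Theorem 5.7]{Tomforde}, \cite[Section 2.4]{AAS}).

\item If $E^0-H$ is nonempty and downward directed, then $I(H,B_H)$ is prime. If $u\in B_H$ and $E^0-H=R(u)$, then $I(H,B_H-\{u\})$ is prime (\cite[Theorem 3.12]{Ranga_prime}).
\end{enumerate}

\subsection{Terminal vertices}
We recall \cite[Definitions 5.3 and 5.5]{Vas}. An infinite path $\alpha$ is \emph{terminal} if $T(\alpha^0)$ contains no infinite emitter and no vertex on a cycle, and $T(\beta^0)\subseteq R(\beta^0)$ for each infinite path $\beta$ starting on $\alpha$. A vertex $v$ is \emph{terminal} if it lies on a terminal path or if $T(v)$ is a component. The second alternative says that $v$ is a sink, lies on a cycle without exits, or lies on an extreme cycle. If $H$ is hereditary, a terminal vertex of $E|H$ is terminal in $E$. The smallest hereditary and saturated set containing all the terminal vertices is denoted by $\Ter(E)$.

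\subsection{Composition series}
An \emph{ascending series} of a graded ideal $I$, of ordinal length $\tau$, is a strictly increasing chain $(I_\lambda)_{\lambda\leq\tau}$ of graded ideals such that
\begin{itemize}
\item $I_0=\{0\}$ and $I_\tau=I$,
\item $I_\lambda=\bigcup_{\mu<\lambda}I_\mu$ for each limit ordinal $\lambda\leq\tau$, and
\item each factor $I_{\lambda+1}/I_\lambda$ is graded simple.
\end{itemize}
The ascending series of $L_K(E)$ of finite length are the graded composition series of \cite{Vas}.

Graded ideals of a graded ideal are graded ideals of $L_K(E)$ (\cite[Lemma 2.3]{Vas}). Hence, for graded ideals $J\subsetneq I$, the algebra $I/J$ is graded simple exactly when no graded ideal lies strictly between $J$ and $I$. In this case, we say that $I$ \emph{covers} $J$. So, the existence and the length of a series depend only on the lattice of graded ideals. By the lattice isomorphisms recalled in \cite[Section 3.1]{Vas}, our results on existence and length also apply to the graph monoid and the talented monoid of $E$.

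\section{The points of a graph and the composition factors}\label{sec_points}

\begin{definition}\label{def_points}
The set $X(E)$ of \emph{points} of $E$ is the disjoint union of the following three sets.
\begin{enumerate}
\item The set $X_s(E)$ of \emph{singular points}. These are the singular vertices $v$ which emit only finitely many edges into $R(v)$.
\item The set $X_c(E)$ of cyclic components.
\item The set $X_e(E)$ of \emph{ends}. These are the sets $R(\{v_0,v_1,\ldots\})$ with $v_0>v_1>\ldots$. We say that such a sequence \emph{defines} the end.
\end{enumerate}
For a point $x$, let $M_x=R(x)$. Thus, $M_x=x$ if $x$ is an end.
\end{definition}

The set $M_x$ is downward directed, and each of its vertices emits an edge into $M_x$, with the possible exception of $x$ itself when $x$ is a singular point. So, $H_x=E^0-M_x$ is hereditary and saturated. Let $S_x=B_{H_x}-\{x\}$ if $x$ is a singular point, and $S_x=B_{H_x}$ otherwise. By (F3), the graded ideal
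\[P_x=I(H_x,S_x)\]
is prime.

Distinct points give distinct ideals. Indeed, let $x\neq y$ and $M_x=M_y$. No vertex of an end is below all the vertices of that end, so neither $x$ nor $y$ is an end. The vertices of $M_x$ which are below all of $M_x$ then form a component $C$, and each of $x$ and $y$ is either $C$ or a singular point in $C$. As $x\neq y$, the component $C$ is cyclic and one of the two points, say $x$, is singular. Then $x\in B_{H_x}$, and so $x\in S_y-S_x$.

The \emph{support} of a graded ideal $I$ is the set
\[X(I)=\{x\in X(E)\mid I\nsubseteq P_x\}.\]

\begin{lemma}\label{lem_support}
Let $I=I(H,S)$ and $J=I(H',S')$.
\begin{enumerate}[\upshape(1)]
\item A singular point $x$ is in $X(I)$ if and only if $x\in H\cup S$. Any other point $x$ is in $X(I)$ if and only if $H\cap M_x\neq\emptyset$.
\item $I\subseteq J$ if and only if $X(I)\subseteq X(J)$.
\item The support of a sum of graded ideals is the union of their supports, and $X(I\cap J)=X(I)\cap X(J)$.
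\item If $J\subseteq I$, then $I$ covers $J$ if and only if $X(I)-X(J)$ has exactly one element.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F1), $I\subseteq P_x$ means that $H\cap M_x=\emptyset$ and $S\cap M_x\subseteq S_x$. Assume that $H\cap M_x=\emptyset$ and let $w\in S\cap M_x$. Then $w$ emits finitely many edges into $M_x$. If $w\neq x$, it emits at least one, so $w\in S_x$. Hence, $I\subseteq P_x$ if and only if $H\cap M_x=\emptyset$ and $x\notin S$. For a singular point $x$, the set $H$ meets $M_x$ exactly when $x\in H$. This shows (1).

One direction of (2) is clear. For the other, let $X(I)\subseteq X(J)$ and suppose that there is $v\in H-H'$. Starting at $v$, follow edges with ranges outside $H'$ for as long as possible.

If this process stops at a vertex $w$, then $w\in H$, and $w$ is singular because $H'$ is saturated. Also, $w\notin H'\cup B_{H'}$ and $w$ emits no edge into $R(w)\subseteq E^0-H'$. So, $w$ is a singular point in $X(I)-X(J)$.

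If the process does not stop, it produces an infinite path $\alpha$. Either $\alpha$ eventually stays in one component, which is then cyclic, or $R(\alpha^0)$ is an end. In both cases, there is a non-singular point $x$ with $M_x=R(\alpha^0)$. This set meets $H$ and does not meet $H'$, so $x\in X(I)-X(J)$.

Both outcomes are contradictions, so $H\subseteq H'$. If $v\in S$, then $R(v)\cap H=\emptyset$, and so $v$ is a singular point. By (1), $v\in X(I)\subseteq X(J)$ and $v\in H'\cup S'$. Thus, $I\subseteq J$.

The first claim of (3) follows from the definition, and the second holds because the ideals $P_x$ are prime.

If $X(I)-X(J)$ has one element, then $I$ covers $J$ by (2). If it is empty, then $I=J$. Suppose that it contains distinct points $x$ and $y$. As $P_x\neq P_y$, we may assume that $P_x\nsubseteq P_y$. The support of $J+(I\cap P_x)$ then contains $y$ and not $x$, so this ideal lies strictly between $J$ and $I$. This shows (4).
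\end{proof}

The next lemma also follows from \cite[Proposition 6.1]{Vas}. We give a direct proof.

\begin{lemma}\label{lem_terminal}
If $v$ is a terminal vertex, then exactly one point $x$ satisfies $v\in M_x$, and $v$ generates a minimal nonzero graded ideal.
\end{lemma}
\begin{proof}
The ideal generated by $v$ is nonzero and its support is $\{x\mid v\in M_x\}$. By Lemma \ref{lem_support}, it is enough to show that this set has at most one element.

Suppose that $T(v)$ is a component. No vertex is strictly below $v$, so $v$ belongs to no end. If $v$ is a sink, the only possible point is $v$. Otherwise, $T(v)$ is a cyclic component which contains the ranges of all the edges its vertices emit. It then contains no singular point, so the only possible point is $T(v)$.

Suppose that $v$ lies on a terminal path $\alpha$ and that $v\in M_x$. Since $T(\alpha^0)\subseteq R(\alpha^0)$, the set $T(v)$ contains no sink. It contains no infinite emitter and no vertex on a cycle either. So, $x$ is an end and $x=R(\beta^0)$ for an infinite path $\beta$ starting at $v$. We have $\beta^0\subseteq T(\alpha^0)\subseteq R(\alpha^0)$, and the vertices of $\alpha$ from $v$ onwards are in $T(\beta^0)\subseteq R(\beta^0)$. Hence, $x=R(\alpha^0)$.
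\end{proof}

For a point $x$, let $F_x=E/(H_x,S_x)$. This graph is $E|M_x$, with one sink $x'$ added if $x\in B_{H_x}$. The algebra $L_K(F_x)$ is prime, so it has at most one minimal nonzero graded ideal. When this ideal exists, we denote it by $L_x$. By Lemma \ref{lem_terminal}, every terminal vertex of $F_x$ generates $L_x$.

\begin{theorem}\label{thm_JH}
Let $E$ be any graph.
\begin{enumerate}[\upshape(1)]
\item If $J\subseteq I$ are graded ideals with $X(I)-X(J)=\{x\}$, then $L_x$ exists and $I/J$ is graded isomorphic to $L_x$. The ideal $L_x$ is generated by a sink of $F_x$ if $x$ is a singular point, by any vertex of $x$ if $x$ is a cyclic component, and by a vertex on a terminal path of $F_x$ if $x$ is an end.
\item If $(I_\lambda)_{\lambda\leq\tau}$ is an ascending series of $L_K(E)$, then there is a bijection $\lambda\mapsto x_\lambda$ from $\tau$ onto $X(E)$ such that $X(I_{\lambda+1})-X(I_\lambda)=\{x_\lambda\}$. Thus, any two ascending series have the same factors up to graded isomorphism and order.
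\end{enumerate}
\end{theorem}
\begin{proof}
Under the assumption of (1), $J\subseteq P_x$ and $X(I\cap P_x)\subseteq X(I)-\{x\}=X(J)$. So, $I\cap P_x=J$, and $I/J$ is graded isomorphic to $(I+P_x)/P_x$. This is a graded simple ideal of $L_K(E)/P_x$, so it corresponds to $L_x$ under (F2).

If $x$ is a singular point, then $x$ or $x'$ is a sink of $F_x$. If $x$ is a cyclic component, it is hereditary in $F_x$, so its vertices are terminal in $F_x$.

Let $x$ be an end, $I=I(H,S)$, and $J=I(H',S')$. Then $H'\cap M_x=\emptyset$ and there is $v\in H\cap M_x$. Any non-singular point $y$ with $v\in M_y\subseteq M_x$ is in $X(I)-X(J)$, so it is equal to $x$. Hence, no vertex of $T(v)\cap M_x$ is on a cycle, and $R(\beta^0)=M_x$ for every infinite path $\beta$ of $F_x$ which starts in $T(v)\cap M_x$.

Suppose that $u\in T(v)\cap M_x$ is an infinite emitter of $F_x$. As $u$ is not on a cycle, it is a singular point of $E$. We have $u\in H$, and $u\notin H'\cup S'$ because $u$ emits infinitely many edges into $M_x$. So, $u\in X(I)-X(J)$, a contradiction. Therefore, the infinite paths of $F_x$ starting at $v$ are terminal in $F_x$. Such paths exist because $F_x$ has no sinks. This shows (1).

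By Lemma \ref{lem_support}, the sets $X(I_\lambda)$ increase from $\emptyset$ to $X(E)$, gain one point at each successor ordinal, and are unions at limit ordinals. So, (2) follows from (1).
\end{proof}

In the language of \cite{Vas}, the singular points index the factors with a sink and the ends index the factors with a terminal path. The cyclic components index the factors with a cycle without exits or with extreme cycles.

\section{Graphs with infinitely many ends}\label{sec_ends}

We say that $E$ \emph{contains} a poset $(P,\succeq)$ if there are vertices $v_a$, $a\in P$, such that $v_a\geq v_b$ if and only if $a\succeq b$.

\begin{definition}\label{def_arrays}
Let $D=\{(m,k)\in\omega\times\omega\mid m<k\}$, and call the set of pairs with first coordinate $m$ the \emph{$m$-th row}. The \emph{arrays} are six partial orders on $D$. In each of them, $(m,k)\succeq(m,l)$ if and only if $k\leq l$. Elements of different rows are compared as in the second column below.
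\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Array & For $m\neq n$, $(m,k)\succeq(n,l)$ exactly when & Additional edge from $(m,k)$ to\\ \hline
$\Lex^+$ & $m<n$ & $(m+1,m+2)$\\
$\Grid^+$ & $m<n$ and $k\leq l$ & $(m+1,k)$, if $m+1<k$\\
$\Rado$ & $k<n$ & $(k+1,k+2)$\\
$\Lex^-$ & $m>n$ & $(m-1,m)$, if $m>0$\\
$\Grid^-$ & $m>n$ and $k\leq l$ & $(m-1,k)$, if $m>0$\\
$\Sum$ & never & none
\end{tabular}
\end{center}
The \emph{graph of an array} has vertex set $D$, an edge from each $(m,k)$ to $(m,k+1)$, and the additional edges in the third column.
\end{definition}

The graph of an array is row-finite and acyclic, it has no sinks, and its relation $\geq$ is the order of the array.

A property of a vertex $w$ holds \emph{eventually in} an end $x$ if there is $u\in x$ such that it holds for all $w\in x$ below $u$. As $x$ is downward directed, finitely many such properties hold simultaneously on a tail of any sequence defining $x$. The following three facts are immediate, for any $V\subseteq E^0$.
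\begin{enumerate}[\upshape(E1)]
\item If $u\in x$, then $u>w$ eventually in $x$.
\item If $x\nsubseteq R(V)$, then $w\notin R(V)$ eventually in $x$.
\item If $V\subseteq R(u)$ for some $u\in x$, then $V\subseteq R(w)$ eventually in $x$.
\end{enumerate}

\begin{lemma}\label{lem_chain}
If $E$ has ends $x_0\subsetneq x_1\subsetneq\ldots$, then $E$ contains $\Lex^+$ or $\Grid^+$. If $E$ has ends $x_0\supsetneq x_1\supsetneq\ldots$, then $E$ contains $\Lex^-$ or $\Grid^-$.
\end{lemma}
\begin{proof}
We treat both cases at once by writing $m\lhd n$ for $x_m\subsetneq x_n$. Call a pair $m\lhd n$ \emph{bounded} if $x_m\subseteq R(u)$ for some $u\in x_n$. By Ramsey's theorem, after passing to a subsequence, either all pairs are bounded or none is.

Let $y_n$ be the largest of the ends $x_m$ with $m\lhd n$. It is $x_{n-1}$ or $x_{n+1}$, and we let $y_n=\emptyset$ if there is no such $m$. We choose each vertex $v_{n,l}$ in $x_n-y_n$, which is an eventual requirement by (E2). This ensures that $v_{n,l}\ngeq v_{m,k}$ whenever $m\lhd n$.

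If all pairs are bounded, then $y_n\subseteq R(w)$ eventually in $x_n$ by (E3). Let the $n$-th row be a strictly descending sequence of vertices $w\in x_n-y_n$ with this property. Then $v_{m,k}\geq v_{n,l}$ whenever $m\lhd n$, and we obtain $\Lex^+$ or $\Lex^-$.

Suppose that no pair is bounded. List $D$ so that $(m,k)$ precedes $(n,l)$ if $k<l$, or if $k=l$ and $m\lhd n$. Each element has finitely many predecessors. Choose $v_{n,l}\in x_n-y_n$ recursively so that, for each preceding $(m,k)$,
\[v_{m,k}>v_{n,l}\;\text{ if $m=n$ or $m\lhd n$,}\hskip1.2cm v_{n,l}\ngeq v_{m,k}\;\text{ if $n\lhd m$.}\]
The first requirement is eventual in $x_n$ by (E1), since $v_{m,k}\in x_n$. The second is eventual by (E2), since $x_n\nsubseteq R(v_{m,k})$.

Now let $m\lhd n$. If $k\leq l$, then $(m,k)$ precedes $(n,l)$ and $v_{m,k}\geq v_{n,l}$. If $k>l$, then $(n,l)$ precedes $(m,k)$ and $v_{m,k}\ngeq v_{n,l}$. So, we obtain $\Grid^+$ or $\Grid^-$.
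\end{proof}

\begin{lemma}\label{lem_Rado}
Let $x_0,x_1,\ldots$ be ends which are pairwise incomparable under inclusion. If each vertex of each $x_m$ belongs to almost all $x_n$, then $E$ contains $\Rado$.
\end{lemma}
\begin{proof}
We select distinct ends $y_0,y_1,\ldots$ from the sequence, and vertices $v_{m,k}\in y_m$, in stages. At stage $j$, first choose $y_j$ so that it contains the finitely many vertices $v_{i,k}$ with $k<j$. Then, for each $m<j$, choose $v_{m,j}\in y_m$ so that
\begin{enumerate}[\upshape(i)]
\item $v_{m,j}$ is strictly below all $v_{i,k}$ with $k<m$ and all $v_{m,k}$ with $k<j$, and
\item $v_{m,j}\notin y_i$ for all $i\leq j$ with $i\neq m$.
\end{enumerate}
The vertices listed in (i) belong to $y_m$, so (i) is eventual in $y_m$ by (E1). Condition (ii) is eventual by (E2).

The rows are strictly descending by (i). Let $m\neq n$. If $k<n$, then $v_{m,k}>v_{n,l}$ by (i). If $k\geq n$, then $v_{m,k}\notin y_n$ by (ii), and so $v_{m,k}\ngeq v_{n,l}$.
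\end{proof}

\begin{proposition}\label{prop_ends}
A graph has infinitely many ends if and only if it contains an array.
\end{proposition}
\begin{proof}
Each row of an array contained in $E$ defines an end. Of any two rows, one has no element above an element of the other, so these ends are distinct.

Conversely, let $x_0,x_1,\ldots$ be distinct ends. By Ramsey's theorem, we may assume that they are increasing, decreasing, or pairwise incomparable. Lemma \ref{lem_chain} applies in the first two cases. In the third, fix a defining sequence for each $x_m$. These sequences have countably many terms in total. By a diagonal argument, we may pass to a subsequence of the ends so that each such term belongs either to almost all $x_n$ or to only finitely many.

Suppose that, for infinitely many $m$, all the terms defining $x_m$ belong to almost all $x_n$. The same then holds for all the vertices of these $x_m$, and Lemma \ref{lem_Rado} applies to these ends.

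Otherwise, after discarding finitely many ends, each $x_m$ has a vertex $u_m$ which belongs to only finitely many $x_n$. Passing to a subsequence, we may assume that $u_m\notin x_n$ for $n>m$. Eventually in $x_m$, a vertex is below $u_m$ and outside $x_0,\ldots,x_{m-1}$, and so it belongs to no $x_n$ with $n\neq m$. Strictly descending sequences of such vertices, one for each $m$, form a copy of $\Sum$.
\end{proof}

\section{Finite composition series}\label{sec_finite}

\begin{theorem}\label{thm_finite}
The following conditions are equivalent for any graph $E$.
\begin{enumerate}[\upshape(1)]
\item The algebra $L_K(E)$ has a graded composition series of finite length.
\item The set $X(E)$ is finite.
\item The graph $E$ has finitely many singular points, has finitely many cyclic components, and contains none of $\Lex^+$, $\Lex^-$, $\Grid^+$, $\Grid^-$, $\Rado$, and $\Sum$.
\end{enumerate}
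If they hold, every series has length
\[n=|X_s(E)|+|X_c(E)|+|X_e(E)|.\]
The series correspond bijectively to the enumerations $x_1,\ldots,x_n$ of $X(E)$ in which $P_{x_i}\subseteq P_{x_j}$ implies $i\leq j$. The series of such an enumeration is given by $I_k=\bigcap_{j>k}P_{x_j}$ for $k<n$ and $I_n=L_K(E)$.
\end{theorem}
\begin{proof}
Theorem \ref{thm_JH} gives (1) $\Rightarrow$ (2) and the formula for the length. If (2) holds, there are finitely many graded ideals by Lemma \ref{lem_support}, and any maximal chain of them is a series. Conditions (2) and (3) are equivalent by Proposition \ref{prop_ends}.

A series is determined by the enumeration for which $X(I_k)=\{x_1,\ldots,x_k\}$. If $P_{x_i}\subseteq P_{x_j}$, then $I_j\nsubseteq P_{x_j}$ implies $I_j\nsubseteq P_{x_i}$, and so $i\leq j$. Conversely, consider an enumeration with this property. The support of $\bigcap_{j>k}P_{x_j}$ consists of the points $x_i$ such that $P_{x_j}\nsubseteq P_{x_i}$ for all $j>k$. These are exactly $x_1,\ldots,x_k$. By Lemma \ref{lem_support}, these ideals form a series.
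\end{proof}

By \cite[Corollary 6.6]{Vas}, unital Leavitt path algebras have graded composition series. The formula above gives the optimal bound for their length.

\begin{corollary}\label{cor_bound}
If $E$ has $n\geq 1$ vertices, then $L_K(E)$ has a graded composition series of length at most $2n-1$. This bound is attained for every $n$. If $E$ is also row-finite, the length is the number of sinks plus the number of cyclic components.
\end{corollary}
\begin{proof}
There are no ends, and the singular points of a row-finite graph are its sinks. A component $C$ contributes at most $|C|+1\leq 2|C|$ points. At least one component is hereditary, and it contributes exactly one point by Lemma \ref{lem_terminal}. This gives the bound.

For equality, take a sink and $n-1$ other vertices, each of which has one loop and emits infinitely many edges to the sink. This graph has $n$ singular points and $n-1$ cyclic components.
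\end{proof}

\section{Transfinite composition series}\label{sec_transfinite}

Let $\Tree$ be the set of finite words in $0$ and $1$, with $s\succeq t$ if $s$ is a prefix of $t$.

\begin{definition}\label{def_obstruction}
An \emph{obstruction} in $E$ is a family of vertices of one of the following six types.
\begin{enumerate}[\upshape(O1)]
\item A copy of $\Tree$.
\item A copy of $\Lex^+$.
\item A copy of $\Grid^+$.
\item A copy of $\Rado$.
\item A sequence $u_0>u_1>\ldots$ in which each $u_n$ lies on a cycle.
\item A sequence $u_0>u_1>\ldots$ in which each $u_n$ emits infinitely many edges into the set $R(\{u_0,u_1,\ldots\})$.
\end{enumerate}
\end{definition}

If $W$ is convex, the obstructions in $E|W$ are exactly the obstructions in $E$ whose vertices lie in $W$. We use this without further comment.

\begin{proposition}\label{prop_no_terminal}
A nonempty graph without terminal vertices contains an obstruction.
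\end{proposition}
\begin{proof}
Let $E$ be such a graph. For any vertex $v$, the graph $E|T(v)$ also has no terminal vertices, so we may replace $E$ by it. Since no $T(v)$ is a component, every vertex has a vertex strictly below it.

\textbf{Reduction to a downward directed graph.} Suppose that no $T(v)$ is downward directed. Starting from any vertex $v_\emptyset$, choose $v_{s0}$ and $v_{s1}$ in $T(v_s)$ so that no vertex is below both. Clearly $v_s\geq v_t$ if $s$ is a prefix of $t$. If neither word is a prefix of the other, then no vertex is below both $v_s$ and $v_t$, so $v_s\ngeq v_t$. If $t$ is a proper prefix of $s$, then $v_s\geq v_t$ would make one of $v_{t0}$ and $v_{t1}$ lie below the other, which is impossible. So, we obtain (O1).

We may therefore assume that $E^0$ is downward directed. This property persists under further replacements. It implies that every finite set of vertices has a vertex strictly below all its members.

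\textbf{Reduction to an acyclic graph.} If every vertex is above a vertex on a cycle, we obtain (O5) by descending strictly and then descending to a cycle, over and over. Otherwise, we replace $E$ by $E|T(v)$ for a vertex $v$ which is above no cycle.

\textbf{Reduction to a row-finite graph.} Suppose that every vertex is above an infinite emitter. Let $u_0$ be any infinite emitter. Having chosen $u_j$, fix distinct edges $e_{j,0},e_{j,1},\ldots$ which it emits. Let $u_{j+1}$ be an infinite emitter strictly below $u_j$ and below all $\ra(e_{i,k})$ with $i,k\leq j$. Every $\ra(e_{i,k})$ is then in $R(\{u_0,u_1,\ldots\})$, and we obtain (O6). Otherwise, we replace $E$ by $E|T(v)$ for a vertex $v$ which is above no infinite emitter.

\textbf{The remaining case.} Now $E$ is downward directed, acyclic, row-finite, and without sinks. Its vertex set is the tree of one vertex, so it is countable, say $E^0=\{w_0,w_1,\ldots\}$.

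We claim that every vertex $u$ belongs to an end different from $E^0$. Let $\alpha$ be an infinite path starting at $u$. It is not terminal, so some infinite path $\beta$ starting on $\alpha$ satisfies $T(\beta^0)\nsubseteq R(\beta^0)$. As $E$ is acyclic, $R(\beta^0)$ is an end, and it is as claimed.

Using the claim, choose recursively ends $x_n\neq E^0$ and vertices $z_n\notin x_n$ so that $x_n$ contains a vertex below all of $w_0,\ldots,w_n,z_0,\ldots,z_{n-1}$. Then every vertex belongs to almost all $x_n$. For $m<n$, we have $z_m\in x_n-x_m$, and so $x_n\nsubseteq x_m$. By Ramsey's theorem, some subsequence is strictly increasing or consists of pairwise incomparable ends. In the first case, Lemma \ref{lem_chain} gives (O2) or (O3). In the second, Lemma \ref{lem_Rado} gives (O4).
\end{proof}

For the converse, we do not need the chain of ideals to be well ordered. A chain of graded ideals, of any order type, \emph{exhibits} a point $x$ if it has members $J_x\subseteq I_x$ with $X(I_x)-X(J_x)=\{x\}$. By Lemma \ref{lem_support}, an ascending series of $I$ exhibits every point of $X(I)$.

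\begin{lemma}\label{lem_obstructs}
If a graded ideal $I$ contains the vertices of an obstruction, then no chain of graded ideals exhibits every point of $X(I)$.
\end{lemma}
\begin{proof}
Suppose that some chain does, and fix $J_x\subseteq I_x$ as above for each $x\in X(I)$. It is enough to find distinct points $x,y\in X(I)$ such that
\begin{equation}\label{eq_pair}
y\in X(I_x)\quad\text{and}\quad x\in X(I_y).
\end{equation}
Indeed, we then have $y\in X(J_x)-X(J_y)$ and $x\in X(J_y)-X(J_x)$, although $J_x$ and $J_y$ are comparable. We use Lemma \ref{lem_support}(1) throughout.

Consider an obstruction $(v_s)$ of type (O1). For $b\in\{0,1\}^\omega$, the vertices $v_s$ with $s$ a prefix of $b$ define an end $x_b\in X(I)$. We have $v_s\in x_b$ exactly when $s$ is a prefix of $b$, so these ends are distinct. The ideal $I_{x_b}$ contains a vertex of $x_b$, and hence contains $v_{s(b)}$ for some prefix $s(b)$ of $b$. As there are only countably many words, $s(b)=s(c)$ for some $b\neq c$. The points $x_b$ and $x_c$ satisfy \eqref{eq_pair}.

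For each of the other five types, we find an end $z\in X(I)$ and points $x_n\in X(I)-\{z\}$, $n\in\omega$, such that
\begin{equation}\label{eq_limit}
\text{a support contains $z$ if and only if it contains some $x_n$.}
\end{equation}
Then $X(I_z)$ contains some $x_n$, and $X(I_{x_n})$ contains $z$, which gives \eqref{eq_pair}.

For (O2), (O3), and (O4), let $x_n$ be the end defined by the $n$-th row and let $z=\bigcup_n x_n$. In these three arrays, $(m,k)\succeq(n,l)$ whenever $k<n$. So, $z$ is the end defined by $v_{0,1}>v_{2,3}>v_{4,5}>\ldots$. It differs from $x_n$ because $v_{n+1,n+2}\notin x_n$. A set of vertices meets $z$ if and only if it meets some $x_n$, so \eqref{eq_limit} holds.

For (O5), let $z=R(\{u_0,u_1,\ldots\})$ and let $x_n$ be the component of $u_n$. Then $z=\bigcup_n M_{x_n}$, so \eqref{eq_limit} holds.

For (O6), define $z$ in the same way. Let $x_n=u_n$ if $u_n$ is a singular point. Otherwise, $u_n$ lies on a cycle and we let $x_n$ be its component. If the support of $I(H,S)$ contains $z$, then $H$ contains some $u_n$, so the support contains $x_n$. Conversely, if the support contains $x_n$, then $u_n\in H\cup S$. In either case, almost all the edges emitted by $u_n$ have their ranges in $H$. Infinitely many of them have their ranges in $z$, so $H$ meets $z$. Thus, \eqref{eq_limit} holds.
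\end{proof}

We extend the composition quotients of \cite[Definition 6.4]{Vas} to all ordinals. Let $E_0=E$, let
\[E_{\lambda+1}=E_\lambda/(\Ter(E_\lambda),B_{\Ter(E_\lambda)})=E|(E_\lambda^0-\Ter(E_\lambda)),\]
and let $E_\lambda=E|\bigcap_{\mu<\lambda}E_\mu^0$ for a limit ordinal $\lambda$. Each set $E_\lambda^0$ equals its own root in $E$, so it is convex.

\begin{theorem}\label{thm_largest}
For any graph $E$, let $N=N(E)$ be the set of vertices $v$ such that $T(v)$ contains no obstruction.
\begin{enumerate}[\upshape(1)]
\item The set $N$ is hereditary and saturated, and $I(N,B_N)$ is the largest graded ideal of $L_K(E)$ which has an ascending series.
\item $E_\lambda=E|(E^0-N)$ for all sufficiently large ordinals $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Start with $\{0\}$, pass to a graded ideal covering the current one whenever there is such an ideal, and take unions at limit ordinals. This process stops at a graded ideal $J=I(H,S)$ which has an ascending series and is covered by no graded ideal.

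By (F2) and Lemma \ref{lem_terminal}, the graph $E/(H,S)$ has no terminal vertices. In particular, it has no sinks, so $S=B_H$ and $E/(H,S)=E|M$ for $M=E^0-H$. For $v\in M$, the set $T(v)\cap M$ is hereditary in $E|M$. By Proposition \ref{prop_no_terminal},
\begin{equation}\label{eq_inside}
T(v)\cap M\text{ contains an obstruction for every }v\in M.
\end{equation}
So, $N\subseteq H$. If $v\in H$, then $T(v)\subseteq J$, so $v\in N$ by Lemma \ref{lem_obstructs}. Thus, $H=N$ and $J=I(N,B_N)$.

Let $(I_\lambda)$ be an ascending series of a graded ideal which is not contained in $J$. The least $\lambda$ with $I_\lambda\nsubseteq J$ is a successor, so $X(J+I_\lambda)-X(J)$ has exactly one element. Then $J+I_\lambda$ covers $J$, a contradiction. This shows (1).

The sets $E_\lambda^0$ decrease, so they become constant, and the graph $E_\lambda$ then has no terminal vertices. By Proposition \ref{prop_no_terminal}, the tree of each of its vertices contains an obstruction. So, $E_\lambda^0\subseteq M$ for large $\lambda$.

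It remains to show that $M\subseteq E_\lambda^0$ for all $\lambda$. We use induction, in which only the successor step needs an argument. Let $M\subseteq E_\lambda^0$. By \eqref{eq_inside}, $M\cap N(E_\lambda)=\emptyset$. By Lemma \ref{lem_terminal}, each terminal vertex of $E_\lambda$ generates an ideal of $L_K(E_\lambda)$ with a series of length one. So, part (1) applied to $E_\lambda$ gives $\Ter(E_\lambda)\subseteq N(E_\lambda)$. Hence, $M\subseteq E_{\lambda+1}^0$.
\end{proof}

\begin{theorem}\label{thm_main}
The following conditions are equivalent for any graph $E$ and any field $K$.
\begin{enumerate}[\upshape(1)]
\item The algebra $L_K(E)$ has an ascending series.
\item The graph $E$ contains no obstruction of any of the types {\upshape(O1)} to {\upshape(O6)}.
\item Some chain of graded ideals, of any order type, exhibits every point of $E$.
\item The graph $E_\lambda$ is empty for some ordinal $\lambda$.
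\end{enumerate}
If they hold, the factors of every ascending series are the algebras $L_x$, one for each $x\in X(E)$.
\end{theorem}
\begin{proof}
Theorem \ref{thm_JH} gives (1) $\Rightarrow$ (3) and the last sentence. Lemma \ref{lem_obstructs} with $I=L_K(E)$ gives (3) $\Rightarrow$ (2). Condition (2) implies that $N(E)=E^0$. By Theorem \ref{thm_largest}, this equality is equivalent to each of (1) and (4).
\end{proof}

\begin{example}
Every ordinal $\tau>0$ occurs as a length. Take the ordinals less than $\tau$ as vertices, with infinitely many edges from $\lambda$ to $\mu$ whenever $\mu<\lambda$. The hereditary and saturated sets are the initial segments $H$, and each $B_H$ is empty. So, there is a unique ascending series, and its length is $\tau$.

In general, only the cardinality of the length is an invariant. If $E$ consists of $\aleph_0$ isolated vertices, there is a series of every countably infinite length.
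\end{example}

\section{Sharpness and further consequences}\label{sec_sharp}

\subsection{The two lists are irredundant}

\begin{proposition}\label{prop_irredundant}
Each of the eight requirements in Theorem \ref{thm_finite}(3) is the only one to fail in some countable graph. Each of the six types of obstruction is the only one to occur in some countable graph.
\end{proposition}
\begin{proof}
We first show that no array embeds in another one. Ends make sense in any poset, and an embedding of posets induces an embedding of their sets of ends, ordered by inclusion. In an array, a strictly descending sequence either stays in one row from some term on or meets infinitely many rows. The latter happens only in $\Lex^+$, $\Grid^+$, and $\Rado$, and the sequence then defines the end $D$. So, the ends form
\begin{itemize}
\item an increasing sequence with a top element added, in $\Lex^+$ and $\Grid^+$,
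\item a decreasing sequence, in $\Lex^-$ and $\Grid^-$,
\item an infinite antichain with a top element added, in $\Rado$, and
\item an infinite antichain, in $\Sum$.
\end{itemize}
This leaves only embeddings between $\Lex^\pm$ and $\Grid^\pm$ with the same sign, and embeddings of $\Sum$ in $\Rado$. The poset $\Lex^\pm$ is a chain and $\Grid^\pm$ is not. Each element of $\Grid^\pm$ has finitely many elements above it, which fails in $\Lex^\pm$. Finally, $\Sum$ has an infinite antichain and $\Rado$ does not, since $(m,k)$ is comparable with every element outside the rows $0,\ldots,k$.

The ends of $\Tree$ form an uncountable antichain. So, $\Tree$ embeds in no array, and none of $\Lex^+$, $\Grid^+$, and $\Rado$ embeds in $\Tree$.

The graphs of the six arrays have no singular vertices and no cycles. Together with $\aleph_0$ isolated vertices and $\aleph_0$ isolated loops, they prove the first claim.

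For (O1) to (O4), use the binary tree directed away from its root and the graphs of $\Lex^+$, $\Grid^+$, and $\Rado$. For (O5), use an infinite line $u_0\to u_1\to\ldots$ with a loop at each vertex. For (O6), use this line without loops and with each edge replaced by $\aleph_0$ parallel edges. The last two graphs have only one end, so they contain none of (O1) to (O4). The first of them is row-finite and the second is acyclic.
\end{proof}

\subsection{Descending series}
A \emph{descending series} is a chain $L_K(E)=I_0\supsetneq I_1\supsetneq\ldots\supsetneq I_\tau=\{0\}$ of graded ideals with graded simple factors and with intersections at limit ordinals. The next example shows that Theorems \ref{thm_JH}(2) and \ref{thm_main} have no analogues for such series.

\begin{example}
Let $G$ be the graph of $\Grid^-$. Its only points are the ends $x_0\supsetneq x_1\supsetneq\ldots$ defined by the rows. A support which contains $x_m$ contains all $x_n$ with $n\leq m$. So, a proper graded ideal has support $\{x_n\mid n<m\}$ for some $m$, and it is strictly contained in $P_{x_{m+1}}$. Thus, $L_K(G)$ has no maximal graded ideal and no descending series.

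Let $G'$ be obtained from $G$ by adding an edge from each vertex to a new sink of its own. List these sinks as $s_0,s_1,\ldots$. Each set $R(s_i)$ is finite, so $X(P_{s_i})=X(G')-\{s_i\}$ by Lemma \ref{lem_support}(1). Every nonzero graded ideal contains a vertex, and hence a sink. So, the ideals $P_{s_0}\cap\ldots\cap P_{s_n}$ have zero intersection, and they yield a descending series of $L_K(G')$ with the finite-dimensional factors $L_{s_i}$.

The graph $G$ is the restriction of $G'$ to a convex set. Therefore, the existence of a descending series cannot be characterized by forbidding configurations which pass from convex subgraphs to the whole graph, as ours do.

No vertex of an obstruction is a sink, and $G$ contains no obstruction by the proof of Proposition \ref{prop_irredundant}. So, $L_K(G')$ also has an ascending series. The factors which correspond to the ends of $G'$ are infinite-dimensional, and none of them occurs in the descending series above.
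\end{example}

\subsection{Non-graded series and AF algebras}
An ascending series of arbitrary ideals with simple factors is defined as in section \ref{sec_prereq}, with the word ``graded'' omitted. Recall that $E$ satisfies Condition (K) if there is no cyclic component $C$ such that $E|C$ is a single cycle.

\begin{corollary}\label{cor_ungraded}
The algebra $L_K(E)$ has an ascending series of ideals with simple factors if and only if $E$ satisfies Condition {\upshape(K)} and contains no obstruction. It has a finite such series if and only if $E$ satisfies Condition {\upshape(K)} and condition {\upshape(3)} of Theorem \ref{thm_finite}.
\end{corollary}
\begin{proof}
Under Condition (K), every ideal is graded (\cite[Proposition 2.9.9]{AAS}), and Theorems \ref{thm_main} and \ref{thm_finite} apply. It remains to show that there is no series if $E|C$ is a single cycle for some component $C$.

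In this case, the cycle has no exits in $F_C$. So, it generates an ideal $A$ of $L_K(F_C)$ which is isomorphic to an algebra of matrices over $K[t,t^{-1}]$, possibly of infinite size, with finitely many nonzero entries (\cite[Lemma 2.7.1]{AAS}). The ring $A$ has local units, so its ideals are ideals of $L_K(F_C)$. None of its nonzero ideals is minimal.

Suppose that $L_K(E)$ has a series, and let $(J_\lambda)$ be its image in the quotient $L_K(F_C)$. The least $\lambda$ with $J_\lambda\cap A\neq\{0\}$ is a successor $\mu+1$. If $B$ is a nonzero ideal contained in $J_\lambda\cap A$, then $B\nsubseteq J_\mu$, so $J_\mu+B=J_\lambda$. By the modular law, $J_\lambda\cap A=B+(J_\mu\cap A)=B$. So, $J_\lambda\cap A$ is a minimal nonzero ideal, a contradiction.
\end{proof}

Lastly, we regard a Bratteli diagram as a row-finite graph without sinks whose vertices are partitioned into finite levels $V_0,V_1,\ldots$, with each edge going from some $V_n$ to $V_{n+1}$. By \cite[Theorem 3.3]{Bratteli}, the lattice of closed ideals of an AF $C^*$-algebra is isomorphic to the lattice of hereditary and saturated sets of its diagram.

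\begin{corollary}
Let $A$ be an AF $C^*$-algebra with Bratteli diagram $E$.
\begin{enumerate}[\upshape(1)]
\item The algebra $A$ has an ascending series of closed ideals with simple factors, with closures of unions at limit ordinals, if and only if $E$ contains none of $\Tree$, $\Grid^+$, and $\Rado$.
\item The algebra $A$ has a finite such series if and only if $E$ contains none of $\Grid^+$, $\Grid^-$, $\Rado$, and $\Sum$. The length is then the number of ends of $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (F1), the lattice of closed ideals of $A$ is isomorphic to the lattice of graded ideals of $L_K(E)$. The graph $E$ has no cycles and no singular vertices. Each set $R(v)$ is finite, so $E$ contains neither $\Lex^+$ nor $\Lex^-$. The claims now follow from Theorems \ref{thm_main} and \ref{thm_finite}.
\end{proof}

\end{document}
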